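\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Zm}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cT}{\mathcal{T}}

\title{Scalable prediction of exact expectation values from noisy quantum computers without training data or trusted gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of exact expectation values of quantum circuits, such as Trotterized Ising dynamics, from the outputs of a noisy quantum computer. Scalable neural networks perform this task without an accuracy guarantee, while efficient methods with guarantees need a structured noise model or some trusted operations. We give a predictor that is the same at every circuit size, needs no training, and is provably accurate when every operation is noisy. Each layer of gates may have an unknown error of diamond norm $\eta$, which can depend on the gates, act on all qubits, drift, and involve a quantum bath. With one extra qubit per qubit, and with each of the $T$ stages of the circuit split into $k$ random layers, all errors of order below $k$ reduce to one factor that is measured in the same shots. This gives a valid confidence interval for every bath. If the memory of the bath lasts at most $1/(30\eta)$ layers, the bias is $O(T(2\eta)^k)$ at any depth, and any accuracy $\epsilon$ is reached with $e^{O(k\eta T)}/\epsilon^2$ shots and $k$ logarithmic in $T/\epsilon$. We also construct Ising circuits on which this predictor has constant overhead, whereas zero-noise extrapolation fails, and so does every efficient network acting on circuit descriptors and ordinary noisy outputs unless $\mathsf{BQP}\subseteq\mathsf{P/poly}$.
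\end{abstract}

\section{Introduction}
Quantum processors can now run many-body dynamics that is difficult to reproduce classically~\cite{kim,barron}, but hardware errors bias the measured observables. Error mitigation reduces this bias by combining noisy runs~\cite{review}, for instance through zero-noise extrapolation (ZNE) or probabilistic error cancellation (PEC)~\cite{temme,li}. The correction can also be learned from data~\cite{czarnik,strikis,liao}. Cantori, Mari, Vitali and Pilati~\cite{cantori} trained scalable convolutional neural networks (CNNs) on the descriptors and noisy outputs of Ising circuits with up to $10$ qubits. In simulations with up to $16$ qubits, their CNNs predicted the magnetization more accurately than ZNE and than purely classical learning. These findings concern one noise model, and they do not bound the error on a given large circuit. Methods that do have error bounds usually assume that single-qubit gates are ideal, or that their noise is independent of the gate~\cite{strikis,rc,berg,brillant}. A violation of this assumption can bias the result at first order.

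In this work, we show that exact expectation values can be predicted, at any size and with a proved accuracy, without labels, a noise model, or any trusted gate. We attach a marker qubit to every qubit, write each stage of the circuit as a product of $k$ random layers, and weight every shot by the parity of the decoded markers. The noise then only rescales the ideal output distribution, unless all $k$ layers of one stage are faulty. The scale factor is measured by the mean parity of the same shots. To our knowledge, no earlier efficient method removes even the first-order bias for the whole class of noise considered here. We remove it to any prescribed order. We also prove that, under a standard complexity assumption, no network with the inputs used in Ref.~\cite{cantori} can have such a guarantee. The price is a doubled register and a deeper circuit. All our results are analytical.

Section~\ref{sec:methods} defines the circuits, the noise and the predictor. Section~\ref{sec:results} states the accuracy bounds and the separation from CNNs and ZNE, and compares them with the closest earlier results. Section~\ref{sec:concl} concludes. The proofs are given in Appendices~\ref{app:A}, \ref{app:B} and~\ref{app:C}.

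\section{Methods}\label{sec:methods}
\subsection{Quantum circuits and marker qubits}
We place $N$ data qubits on the vertices of a graph and consider a circuit $U=U_T\cdots U_1$ acting on $\ket{0}^{\otimes N}$. Each \emph{stage} $U_j$ is a tensor product of arbitrary unitaries on disjoint \emph{blocks} that cover the vertices. A block is a single vertex or the two ends of an edge. For a real function $h$ of $N$ bits, regarded also as a diagonal operator, the target is
\begin{equation}
\av{h}=\sum_{x}h(x)\,|\langle x|U\ket{0}|^2 .
\end{equation}
We write $\|h\|=\max_x|h(x)|$. The choice $h(x)=\frac1N\sum_n(-1)^{x_n}$ gives the magnetization per qubit $m_z$.

Our main example is the Ising circuit with $P$ Trotter steps. Step $p$ applies $R_X(\theta_{n,p})=e^{-i\theta_{n,p}X_n/2}$ to each qubit $n$, and then $R_{ZZ}(\phi)=e^{-i\phi Z_nZ_{n'}/2}$ to each edge. Configurations A and B of Ref.~\cite{cantori} have $\phi=-\pi/2$ and angles depending only on $n$ or only on $p$. On a bipartite graph of degree at most three, such as a heavy-hexagon chip, the edges split into three matchings, so that $T=3P$.

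Next to each data qubit we place a \emph{marker} qubit, prepared in $\ket0$. The pair is called a \emph{site}, and its four basis states are $\ket{x_n,\mu_n}$. The circuit $U$ acts trivially on the markers. We denote by $\Zm$ the product of the Pauli $Z$ operators of all markers.

\subsection{Noisy layers}\label{sec:noise}
A \emph{layer} is a product of unitaries on disjoint blocks of sites, so it has bounded depth in native gates. Write $[G]$ for the channel $\rho\mapsto G\rho G^\dagger$. A shot starts in the state $\rho_0=\proj{0}^{\otimes 2N}\otimes\sigma$, where $\sigma$ is the state of a bath of any finite dimension, and ends with a measurement of all qubits in the computational basis. When the layer $G$ is requested at time $t$, the device applies an unknown channel $\mathcal N_t(G)$ to the qubits and the bath. We assume that
\begin{equation}\label{eq:noise}
\big\|\mathcal N_t(G)-[G]\otimes\cB_t\big\|_\diamond\le\eta\qquad\text{for all $t$ and $G$},
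\end{equation}
where the $\cB_t$ are arbitrary channels describing the free evolution of the bath. Preparation and readout errors are included in the first and last layers.

The error may be coherent or non-unital, may act on all qubits at once, and may be any measurable function of $G$. It therefore includes the errors made in compiling $G$ into native gates. Layers are compiled separately, so a layer can depend on the other layers of the same shot only through the bath. The state $\sigma$ and all the channels may change from shot to shot, and may depend on $U$ and on everything that happened in earlier shots. They may also depend on a classical random process with arbitrary time correlations that is not influenced by the qubits. In that case we condition on its trajectory.

We say that the bath has \emph{memory time} $\tau$, a positive integer, if
\begin{equation}\label{eq:memory}
\big\|(\id\otimes\cB_{t+\tau}\cdots\cB_{t+1})(Y)\big\|_1\le\tfrac12\|Y\|_1\qquad\text{whenever }\tr_{\rm B}Y=0,
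\end{equation}
for all $\tau$ consecutive layers of a shot. Here $\tr_{\rm B}$ is the trace over the bath. Without a bath, $\tau=1$. If the bath has $n_{\rm B}$ components, each reset independently with probability $g$ per layer, a union bound allows $\tau=\lceil g^{-1}\ln(2n_{\rm B})\rceil$. Any $\tau$ larger than the number of layers is admissible for every bath.

\subsection{Randomized circuits and scalable predictor}
Let $\mathbb L$ be the group of products of single-site unitaries. Let $\mathbb G_j$ be the group of products of unitaries on the blocks of stage $j$, markers included. It contains both $\mathbb L$ and $U_j$. We also need two subgroups of $\mathbb L$. In $\mathbb L_{\rm in}$, the unitary on each site fixes $\ket{0,0}$. In $\mathbb L_{\rm out}$, it permutes the four basis states and multiplies them by arbitrary phases.

Fix an integer $k\ge1$ and set $L=kT$. Stage $j$ occupies the layers $(j-1)k+1,\dots,jk$. Put $u_t=U_j$ if $t=jk$, and $u_t=1$ otherwise. For every shot we draw independent, Haar-distributed \emph{keys}
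\begin{equation}\label{eq:keys}
K_0\in\mathbb L_{\rm in},\qquad K_L\in\mathbb L_{\rm out},\qquad K_{jk}\in\mathbb L\ \ (0<j<T),\qquad K_t\in\mathbb G_j\ \ \big((j-1)k<t<jk\big),
\end{equation}
and we request the layers
\begin{equation}\label{eq:layers}
G_t=K_t\,u_t\,K_{t-1}^\dagger,\qquad t=1,\dots,L .
\end{equation}
Each $G_t$ belongs to the group $\mathbb G_j$ of its stage, and is obtained by multiplying matrices of size at most $16$. The measured string $y$ is decoded into the string $(x,\mu)$ for which $K_L\ket{x,\mu}\propto\ket y$, and the shot receives the sign $s=(-1)^{\mu_1+\dots+\mu_N}$. Without noise, $s=1$ and $x$ is a sample from $U\ket0$. After $M$ shots, the prediction is
\begin{equation}\label{eq:pred}
\tilde h=\frac{1}{M\bar s}\sum_{i=1}^M s^{(i)}h\big(x^{(i)}\big),\qquad \bar s=\frac1M\sum_{i=1}^M s^{(i)} .
\end{equation}
For the magnetization, the classical processing is a site-wise filter followed by two global poolings, a product and a mean. Like the CNNs of Ref.~\cite{cantori}, it accepts any $N$, but it has no trainable weights.

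Several ingredients are borrowed. Hiding data and a marker under a random unitary is the quantum authentication scheme of Ref.~\cite{abem}. Equation~\eqref{eq:layers} is Kilian's randomization of a group product~\cite{kilian}, which also underlies randomized compiling~\cite{rc}. Weighting by a symmetry eigenvalue, instead of postselecting on it, appears in symmetry expansion~\cite{symexp}, and randomized readout appears in Ref.~\cite{trex}. The analysis uses the fault-path expansion of Ref.~\cite{agp}, and is related to the exponential suppression of gate-dependent terms in randomized benchmarking~\cite{wallman}.

\section{Results and Discussion}\label{sec:results}
Below, $\E$ is the average over the keys and the outcome of one shot, conditioned on all earlier shots.

\subsection{Baths with arbitrary memory}
The first result needs only Eq.~\eqref{eq:noise}.

\begin{theorem}\label{thm:1}
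Let $\delta=(1+\eta^k)^T-1$. For every shot there is a real number $F$, independent of $h$, such that
\begin{equation}\label{eq:thm1}
\big|\E[s\,h(x)]-F\av h\big|\le\delta\,\|h\| .
\end{equation}
If $\|h\|\le1$, then with probability at least $1-\alpha$, either $\bar s=0$ or
\begin{equation}\label{eq:interval}
|\tilde h-\av h|\le\frac{2\delta+\sqrt{8\ln(2/\alpha)/M}}{|\bar s|}.
\end{equation}
\end{theorem}

The right-hand side of Eq.~\eqref{eq:interval} contains only the data and an upper bound on $\eta$. Since $\delta\simeq T\eta^k$, a loose bound suffices. The prediction thus comes with an error bar at sizes where it cannot be checked classically, and drift does not invalidate it.

The mechanism is as follows. An average over single-site unitaries leaves a noise map that distinguishes Pauli operators only by the set of sites on which they act. For an ordinary observable this set changes during the evolution, and different components are damped differently. After multiplication by $\Zm$, every component acts on every site at all times, so all are damped equally. The average itself does not require ideal gates. Consecutive faulty layers depend only on ratios of keys, and a common factor in $\mathbb L$ remains hidden from them unless they cover a whole stage.

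\subsection{Baths with finite memory}
Theorem~\ref{thm:1} does not exclude that $\bar s$ is small. The next result bounds the signal from below and makes the error proportional to it.

\begin{theorem}\label{thm:2}
Suppose that the bath has memory time $\tau$ with $\eta\tau\le1/30$, and that $\delta'=10T(2\eta)^k\le1$. Then, for every shot,
\begin{equation}\label{eq:thm2}
F\ge(1-3\eta)^{kT},\qquad \big|\E[s\,h(x)]-F\av h\big|\le\delta' F\,\|h\| .
\end{equation}
In particular, for $\|h\|\le1$ and $0<\epsilon\le1$, the choice
\begin{equation}\label{eq:cost}
k=\left\lceil\frac{\ln(160\,T/\epsilon)}{\ln(1/(2\eta))}\right\rceil,\qquad M\ge\frac{72\ln(3/\alpha)}{\epsilon^2\,(1-3\eta)^{2kT}}
\end{equation}
gives $|\tilde h-\av h|\le\epsilon$ with probability at least $1-\alpha$.
\end{theorem}

There is no restriction on the accumulated error $\eta T$, and no floor on the accuracy. If $\eta T=O(1)$ and $\epsilon$ is an inverse power of $T$, then $k$ and the sampling overhead are constants. For example, $P=20$, $\eta=10^{-3}$ and $k=3$ give $\eta T=0.06$, $\delta'<5\times10^{-6}$ and $(1-3\eta)^{-2kT}<3$. The bounds hold for each choice of angles, so they cover configuration B, where the CNNs of Ref.~\cite{cantori} were less accurate, as well as configuration A.

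The layer error $\eta$ normally grows with the number of qubits in use. For the magnetization, the cost can nevertheless be made independent of $N$. Because the $R_{ZZ}$ gates commute, the ideal value of $Z_n$ is unchanged if the Ising circuit is restricted to the ball of radius $P$ around $n$. We draw $\lceil2\epsilon^{-2}\ln(4/\alpha)\rceil$ sites uniformly, apply Theorem~\ref{thm:2} to each restricted circuit with a total failure probability $\alpha/2$, and average the results. By Hoeffding's inequality, this gives $m_z$ within $2\epsilon$ with probability at least $1-\alpha$. Now $\eta$ refers to a layer on one ball.

The condition on $\eta\tau$ cannot be improved by more than a constant for this predictor. Take $N=1$ and a bath consisting of a flag. While the flag is down, after each layer and with probability $\eta/2$, a uniformly random non-identity Pauli operator acts on the site and the flag is raised permanently. Such an error multiplies traceless operators by $-1/15$. Hence $\E[s]=q-(1-q)/15$ with $q=(1-\eta/2)^L$, which vanishes at $q=1/16$. For small $\eta$ this occurs at $\eta L\simeq5.5$, and $\tau=L+1$ is admissible.

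\subsection{Comparison with neural networks and other mitigation methods}
One may ask whether a better network, or more training, could give a similar guarantee with unmodified circuits. We call \emph{post-processor} any family of classical circuits, of size polynomial in $N$ and $P$, that receives the graph, the angles, and noisy samples or expectation values of the Ising circuit. It may also receive those of folded circuits, in which sequences of gates $G$ are replaced by $G(G^\dagger G)^r$. This class includes every network of polynomial size and precision with the inputs of Ref.~\cite{cantori}, however it was trained.

\begin{theorem}\label{thm:3}
There is a family of Ising circuits on trees of degree at most three, with $\phi=-\pi/2$ and $\theta_{n,p}\in[0,\pi/2]$, and a bath-free noise with $\eta=O(1/P)$, such that:
\begin{enumerate}
\item[(a)] ZNE by folding returns $1$ on every circuit, although $m_z<0.76$ on infinitely many of them.
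\item[(b)] If a post-processor predicts $m_z$ within $1/10$ on every circuit, then $\mathsf{BQP}\subseteq\mathsf{P/poly}$.
\item[(c)] For fixed $c>0$, large $P$ and $P^{-c}\le\epsilon\le1$, Eq.~\eqref{eq:pred} predicts $m_z$ within $\epsilon$ with probability at least $1-\alpha$, using $k=O(1)$ and $O(\epsilon^{-2}\ln(3/\alpha))$ shots.
\end{enumerate}
\end{theorem}

Part (b) includes networks that use only classical descriptors. It is a worst-case statement, with angles varying in both space and time, and is consistent with the average accuracies reported in Ref.~\cite{cantori}.

It remains to compare Theorems~\ref{thm:1} and~\ref{thm:2} with earlier guarantees. PEC based on gate set tomography handles gate-dependent errors~\cite{endo}, but it needs stationary Markovian noise, and its characterization cost is exponential in the number of qubits on which an error acts. Scalable PEC uses sparse Pauli models~\cite{berg}, recently extended to quasistatic fluctuators~\cite{brillant}, and takes the noise to be independent of the single-qubit gates. Learning-based PEC makes the same independence assumption~\cite{strikis}. Spacetime noise inversion allows many-qubit correlations, but its unbiasedness relies on error-free Pauli gates and on an error sampler built from better-protected qubits~\cite{xie}. Layered KIK tolerates drift, but requires pulse inverses and Markovian noise~\cite{kik}.

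Global rescaling is widely used~\cite{urbanek,barron} and is justified approximately for random circuits~\cite{dalzell}. Symmetric Clifford twirling and symmetric channel verification aim at a scalar damping for structured circuits~\cite{sct,scv}. They leave errors along the generator of a rotation unchanged, and their main theorems assume ideal added gates. Mitigation based on trap circuits assumes gate-independent single-qubit noise or a trusted client~\cite{mezher,yang}. The closest treatment of gate dependence that we know is by Kapourniotis et al.~\cite{plug}, who split rotations into random shares to secure delegated computation. Their imperfections are stochastic, and noise is corrected by a fault-tolerant encoding. Under Eq.~\eqref{eq:noise}, errors may be coherent, and one faulty layer may apply a logical operation to any fixed code.

Our approach has costs of its own. A generic four-qubit block takes up to about $100$ CNOT gates~\cite{shende}, and more with restricted connectivity. At $N=16$, the example $\eta=10^{-3}$ thus corresponds to errors of order $10^{-6}$ per gate. We claim no practical advantage at the error rates of the chip simulated in Ref.~\cite{cantori}. The sampling overhead is exponential in the accumulated error, as is unavoidable for broad classes of mitigation protocols~\cite{takagi,quek}. For local noise below threshold, fault tolerance is asymptotically cheaper. Finally, leakage that corrupts many successive layers violates Eq.~\eqref{eq:noise} and must be removed separately.

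\section{Conclusions}\label{sec:concl}
We have shown that a fixed, size-independent classical rule recovers exact expectation values from a quantum computer on which no operation is trusted and no noise model is known. For arbitrary circuits, including the Ising circuits of Ref.~\cite{cantori}, the bias decreases exponentially with the number of random layers per stage. The prediction has a valid error bar for any bath, and any accuracy can be reached when the bath forgets faster than errors accumulate. Efficient post-processing of ordinary noisy outputs cannot achieve this unless $\mathsf{BQP}\subseteq\mathsf{P/poly}$. Reducing the gate count of the random layers, and securing a non-vanishing signal for baths with much longer memory, remain open.

\appendix
\section{Expansion in faulty layers and proof of Theorem~\ref{thm:1}}\label{app:A}
Let $W_t=u_t\cdots u_1$, $W_0=1$ and $J_t=K_tW_t$, so that $G_t=J_tJ_{t-1}^\dagger$. We omit identity factors and define
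\begin{equation}
\Delta_t=\mathcal N_t(G_t)-[G_t]\otimes\cB_t,\qquad \cD_t=[J_t^\dagger]\,\Delta_t\,[J_{t-1}] .
\end{equation}
Then $\cB_t+\cD_t=[J_t^\dagger]\,\mathcal N_t(G_t)\,[J_{t-1}]$ is a channel and $\|\cD_t\|_\diamond\le\eta$. The map $\cD_t$ depends only on the keys $K_{t-1}$ and $K_t$. The key $K_0$ fixes $\rho_0$. The decoded value $s\,h(x)$ is the outcome of the observable $K_L(\Zm\otimes h)K_L^\dagger=J_L(\Zm\otimes A_h)J_L^\dagger$, where $A_h=U^\dagger hU$. Therefore
\begin{equation}\label{eq:expand}
\E[s\,h(x)]=\E\,\tr\big[(\Zm\otimes A_h)\,(\cB_L+\cD_L)\cdots(\cB_1+\cD_1)(\rho_0)\big]=\sum_{S\subseteq\{1,\dots,L\}}C_S(h),
\end{equation}
where $C_S(h)$ is the term with $\cD_t$ for $t\in S$ and $\cB_t$ otherwise.

A \emph{run} of $S$ is a maximal interval $I=\{a,\dots,b\}\subseteq S$. It involves the keys $K_{a-1},\dots,K_b$, and distinct runs involve disjoint sets of keys. The average in $C_S$ therefore factorizes, and each run is replaced by
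\begin{equation}
\cR_I=\E\Big([J_b^\dagger]\,\Delta_b\cdots\Delta_a\,[J_{a-1}]\Big),\qquad\|\cR_I\|_\diamond\le\eta^{|I|}.
\end{equation}
We call an interval \emph{harmful} if it contains all $k$ layers of some stage, and \emph{harmless} otherwise. Let $X_0=\proj0^{\otimes N}\otimes\sigma$.

\begin{lemma}\label{lem}
For every interval $I$ there is a Hermiticity-preserving map $\tR_I$ on operators of the data and the bath, independent of $h$, with the following properties.
\begin{enumerate}
\item[(i)] $\|\tR_I(X)\|_1\le\eta^{|I|}\|X\|_1$ for all $X$.
\item[(ii)] If $I$ is harmless, then $\tR_I=\id\otimes\cT_I$ for a map $\cT_I$ on the bath.
\item[(iii)] $C_S(h)=\tr[A_h\Phi_S(X_0)]$, where $\Phi_S$ is the time-ordered product of $\tR_I$ over the runs of $S$ and of $\cB_t$ over $t\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Symmetries of a run.} Let $V$ be a unitary on the qubits such that, for every $t\in\{a-1,\dots,b\}$, the operator $W_tVW_t^\dagger$ lies in the group from which $K_t$ is drawn. The substitution $K_t\mapsto K_tW_tVW_t^\dagger$ preserves the joint distribution of these keys. It sends $J_t$ to $J_tV$ and leaves $G_a,\dots,G_b$ unchanged. Hence
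\begin{equation}\label{eq:cov}
\cR_I=[V^\dagger]\,\cR_I\,[V].
\end{equation}

If $I$ is harmless, the set $\{a-1,\dots,b\}$ contains at most one multiple of $k$. Let $t_0$ be that multiple, or $t_0=b$ if there is none. Every other index $t$ in the set satisfies $(j-1)k<t<jk$ for some $j$ with $(j-1)k\le t_0\le jk$. For such $t$, the key is drawn from $\mathbb G_j\supseteq\mathbb L$, and $W_tW_{t_0}^\dagger\in\{1,U_j^\dagger\}\subset\mathbb G_j$. So Eq.~\eqref{eq:cov} holds for $V=W_{t_0}^\dagger V'W_{t_0}$, whenever $V'$ lies both in $\mathbb L$ and in the group of $K_{t_0}$. In other words,
\begin{equation}\label{eq:cov2}
\cR_I'=[W_{t_0}]\,\cR_I\,[W_{t_0}^\dagger]\quad\text{commutes with $[V']$ for all }V'\in
\begin{cases}
\mathbb L_{\rm in}&\text{if }a=1,\\
\mathbb L_{\rm out}&\text{if }b=L,\\
\mathbb L&\text{otherwise.}
\end{cases}
\end{equation}
A harmless interval cannot have both $a=1$ and $b=L$.

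\emph{Removing the markers.} Let $\Gamma(\rho)$ be the partial trace of $\Zm\rho$ over the markers. This map does not increase the trace norm, commutes with $\cB_t$, and sends $\rho_0$ to $X_0$. Also $\tr[(\Zm\otimes A_h)\rho]=\tr[A_h\Gamma(\rho)]$.

Take any interval with $a>1$, harmful or not. Pauli strings on the markers commute with all $W_t$ and belong to $\mathbb L_{\rm out}\subset\mathbb L\subset\mathbb G_j$, so they satisfy Eq.~\eqref{eq:cov}. The joint eigenspaces of conjugation by these strings are the spaces $\{Q\otimes X\}$, one for each marker Pauli string $Q$. Thus $\cR_I$ preserves each of them. Define $\tR_I$ by $\cR_I(\Zm\otimes X)=\Zm\otimes\tR_I(X)$. Then $\Gamma\cR_I=\tR_I\Gamma$, and (i) follows from $\|\Zm\otimes X\|_1=2^N\|X\|_1$. For $a=1$, the map $\cR_I$ acts only on $\rho_0$, and we set $\tR_I(X)=\Gamma(\cR_I(\rho_0))\tr X$. Properties (i) and (iii) now hold. We verify (ii) in three cases, changing $\tR_I$ in the last two without affecting (i) or (iii).

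\emph{Interior runs.} Under $\mathbb L$, the operators on the qubits split into $2^N$ irreducible, pairwise inequivalent subspaces. Each is a tensor product in which every site carries either the identity or the traceless operators. For every data operator $A$, the operator $\Zm\otimes A$ lies in the subspace that is traceless on all sites. By Eq.~\eqref{eq:cov2} and Schur's lemma, $\cR'_I(\Zm\otimes A\otimes\omega)=\Zm\otimes A\otimes\cT_I(\omega)$ for all $A$ and all bath operators $\omega$. Since $W_{t_0}$ acts only on the data, the same holds for $\cR_I$.

\emph{Final runs.} Let $b=L$. The operators invariant under the phases in $\mathbb L_{\rm out}$ are the diagonal ones. On each site, the permutations split these into the identity and the irreducible space of traceless diagonal matrices. The tensor product of the latter spaces is therefore irreducible under $\mathbb L_{\rm out}$ and occurs only once. It contains $\Zm\otimes h=[W_L](\Zm\otimes A_h)$. Schur's lemma, applied to the adjoint of $\cR'_I$, gives $\tR_I^*(A_h\otimes1)=A_h\otimes\Lambda_I$, with a Hermitian bath operator $\Lambda_I$ independent of $h$. Taking $h=1$ shows that $\|\Lambda_I\|_\infty\le\eta^{|I|}$. As $\tR_I$ acts last in $\Phi_S$, we may replace it by $\id\otimes\cT_I$ with $\cT_I(\omega)=\tr[\Lambda_I\omega]\,\sigma$.

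\emph{Initial runs.} Let $a=1$, so that $t_0=0$. By Eq.~\eqref{eq:cov2}, $\cR_I(\rho_0)$ commutes with $\mathbb L_{\rm in}$. It is therefore a sum of products in which every site carries $1$ or $\proj{0,0}$, with bath operators as coefficients. The map $\Gamma$ annihilates each product containing a factor $1$. Hence $\Gamma(\cR_I(\rho_0))=\proj0^{\otimes N}\otimes\sigma_I$ with $\|\sigma_I\|_1\le\eta^{|I|}$. We may replace $\tR_I$ by $\id\otimes\cT_I$ with $\cT_I(\omega)=\sigma_I\tr\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If all runs of $S$ are harmless, $\Phi_S$ acts only on the bath, and so $C_S(h)=C_S(1)\av h$. Let $F$ be the sum of $C_S(1)$ over these sets. Every other $S$ contains a whole stage. Fix $m$ stages. The sum of $C_S(h)$ over all $S$ containing them is the middle expression of Eq.~\eqref{eq:expand}, with $\cD_t$ in those $km$ layers and the channel $\cB_t+\cD_t$ elsewhere. Its modulus is at most $\eta^{km}\|h\|$. By inclusion--exclusion, the sets containing a whole stage contribute at most $\sum_{m\ge1}\binom Tm\eta^{km}\|h\|=\delta\|h\|$. This proves Eq.~\eqref{eq:thm1}.

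We now use the Azuma--Hoeffding inequality~\cite{hoeffding}: if $\chi_1,\dots,\chi_M$ take values in an interval of length $\ell$, then
\begin{equation}\label{eq:azuma}
\Pr\Big[\frac1M\sum_i\big(\chi_i-\E[\chi_i\mid\text{earlier shots}]\big)\ge d\Big]\le e^{-2Md^2/\ell^2}.
\end{equation}
Take $\chi_i=s^{(i)}\big(h(x^{(i)})-\av h\big)\in[-2,2]$, whose sample mean is $\bar\chi=\bar s\,(\tilde h-\av h)$. Equation~\eqref{eq:thm1}, applied to $h-\av h$, bounds the modulus of each conditional mean by $2\delta$. Applying Eq.~\eqref{eq:azuma} to $\pm\chi_i$ gives Eq.~\eqref{eq:interval}.
\end{proof}

\section{Decay of the bath memory and proof of Theorem~\ref{thm:2}}\label{app:B}
Set $\kappa=1-3\eta$ and $\gamma=\eta/\kappa$. From $\eta\tau\le1/30$ we have $\kappa\ge\kappa^\tau\ge9/10$ and $\kappa-\eta\ge13/15$. Append a fictitious fault-free layer $L+1$, with $\cB_{L+1}$ a reset of the bath. We sum the products in Lemma~\ref{lem}(iii) up to a fault-free layer $t$, and sort them by the length $r$ of the run just before it. With $I_r=\{t-r,\dots,t-1\}$ and $t_r=t-r-1$, define
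\begin{equation}\label{eq:rec}
X_t=\cB_t\Big(X_{t-1}+\sum_{r=1}^{t-1}\tR_{I_r}(X_{t_r})\Big),\qquad
\omega_t=\cB_t(\omega_{t-1}+d_t),\qquad d_t=\sum_{I_r\text{ harmless}}\cT_{I_r}(\omega_{t_r}),
\end{equation}
with $\omega_0=\sigma$. The numbers $f_t=\tr\omega_t$ are real, and $f_0=f_1=1$. Moreover, $F=f_{L+1}$ and $\E[s\,h(x)]=\tr[A_hX_{L+1}]$.

We use the following estimate twice. Suppose that $Y_0=0$ and that, for $1\le j\le t$,
\[
Y_j=\cB_j(Y_{j-1})+H_j,\qquad\tr_{\rm B}H_j=0,\qquad\|H_j\|_1\le c\,f_j,\qquad f_j\ge\kappa f_{j-1}.
\]
Iterating the recursion and applying Eq.~\eqref{eq:memory} gives
\begin{equation}\label{eq:acc}
\|Y_t\|_1\le c\,f_t\sum_{m\ge0}2^{-\lfloor m/\tau\rfloor}\kappa^{-m}\le\frac{c\,\tau f_t}{\kappa^\tau-1/2}\le\frac52\,c\,\tau f_t .
\end{equation}

\emph{Size of the signal.} We prove by induction that
\begin{equation}\label{eq:cone}
f_t\ge\kappa f_{t-1},\qquad\|\omega_t\|_1\le2f_t .
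\end{equation}
If this holds at earlier times, then
\[
\|d_t\|_1\le2f_{t-1}\sum_{r\ge1}\gamma^r=\frac{2\eta f_{t-1}}{\kappa-\eta}\le3\eta f_{t-1},
\]
so $f_t=f_{t-1}+\tr d_t\ge\kappa f_{t-1}$. Let $\hat\sigma_j=\cB_j\cdots\cB_1(\sigma)$. The operators $\omega_j-f_j\hat\sigma_j$ obey the recursion for $Y_j$ with $H_j=\cB_j(d_j)-(\tr d_j)\hat\sigma_j$, and $\|H_j\|_1\le6\eta f_{j-1}\le7\eta f_j$. By Eq.~\eqref{eq:acc}, $\|\omega_t-f_t\hat\sigma_t\|_1\le\frac{35}{2}\eta\tau f_t\le f_t$. This proves Eq.~\eqref{eq:cone}, and hence $F\ge\kappa^L$.

\emph{Relative error.} Define the data operator $\xi_t=\tr_{\rm B}X_t/f_t$ and the remainder $Y_t=X_t-\xi_t\otimes\omega_t$. Then $\xi_0=\proj0^{\otimes N}$, $Y_0=0$ and $\tr_{\rm B}Y_t=0$. Equation~\eqref{eq:rec} gives $X_t-\xi_{t-1}\otimes\omega_t=\cB_t(Y_{t-1}+E_t)$, where
\begin{equation}\label{eq:Et}
E_t=\sum_{r=1}^{t-1}\tR_{I_r}(Y_{t_r})+\sum_{I_r\text{ harmless}}(\xi_{t_r}-\xi_{t-1})\otimes\cT_{I_r}(\omega_{t_r})+\sum_{I_r\text{ harmful}}\tR_{I_r}(\xi_{t_r}\otimes\omega_{t_r}).
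\end{equation}
It follows that
\begin{equation}\label{eq:upd}
\xi_t-\xi_{t-1}=\frac{\tr_{\rm B}E_t}{f_t},\qquad Y_t=\cB_t(Y_{t-1})+\big(\cB_t(E_t)-(\xi_t-\xi_{t-1})\otimes\omega_t\big).
\end{equation}
Put $\zeta=10\gamma^k$. Since $k\le(3/2)^k$ and $\gamma\le10\eta/9$, we have $L\zeta\le\delta'\le1$. We claim that $\|E_t\|_1\le\zeta f_t$ for all $t\le L+1$. Note that $E_1=0$.

Assume the claim for all $j<t$. By Eq.~\eqref{eq:upd}, $\|\xi_j-\xi_{j-1}\|_1\le\zeta$, and so $\|\xi_j\|_1\le2$. At time $j$, the last bracket of Eq.~\eqref{eq:upd} has zero bath trace and norm at most $3\zeta f_j$. Equation~\eqref{eq:acc} then gives $\|Y_j\|_1\le\frac{15}2\tau\zeta f_j$. We insert these bounds in Eq.~\eqref{eq:Et}, using $f_{t_r}\le\kappa^{-r-1}f_t$ and the fact that harmful intervals have $r\ge k$:
\begin{align}
\frac{\|E_t\|_1}{f_t}&\le\frac1\kappa\sum_{r\ge1}\gamma^r\Big(\frac{15}2\tau\zeta+2r\zeta\Big)+\frac4\kappa\sum_{r\ge k}\gamma^r\nonumber\\
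&=\frac{15\,\eta\tau\zeta}{2\kappa(\kappa-\eta)}+\frac{2\eta\zeta}{(\kappa-\eta)^2}+\frac{4\gamma^k}{\kappa-\eta}\le(0.33+0.09+0.47)\,\zeta\le\zeta .
\end{align}
This proves the claim. Hence $\|\xi_{L+1}-\xi_0\|_1\le L\zeta\le\delta'$. Since $\E[s\,h(x)]=F\tr[A_h\xi_{L+1}]$ and $\tr[A_h\xi_0]=\av h$, Eq.~\eqref{eq:thm2} follows.

\emph{Number of shots.} The value of $k$ in Eq.~\eqref{eq:cost} gives $\delta'\le\epsilon/16$. Let $\bar F\ge\kappa^L$ be the mean of $F$ over the shots, and let $d=\epsilon\kappa^L/3$. Apply Eq.~\eqref{eq:thm2} to $h-\av h$ and to the constant function $1$, and apply Eq.~\eqref{eq:azuma} to $\pm\chi_i$ and to $-s^{(i)}$. Except with probability $3e^{-Md^2/8}\le\alpha$,
\[
|\bar\chi|\le2\delta'\bar F+d\le\tfrac{11}{24}\,\epsilon\bar F,\qquad \bar s\ge(1-\delta')\bar F-d\ge\tfrac{29}{48}\,\bar F .
\]
Then $|\tilde h-\av h|=|\bar\chi|/\bar s\le\epsilon$.\qed

\section{Hard Ising circuits and proof of Theorem~\ref{thm:3}}\label{app:C}
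\emph{Universal gates.} Let $C$ be the product of $e^{i\pi Z_nZ_{n'}/4}$ over the edges, so that $C^4\propto1$. Consider a group of four Trotter steps with only one nonzero angle $\theta$, on qubit $n$. Up to a phase, the group implements $R_X(\theta)$ if the angle is in the first step, and $C^\dagger R_X(\theta)C$ if it is in the second. If $n$ has odd degree, then
\begin{equation}
C^\dagger X_nC=X_n\prod_{n'\sim n}(iZ_nZ_{n'})=\pm Y_n\prod_{n'\sim n}Z_{n'} ,
\end{equation}
where $n'$ ranges over the neighbours of $n$. Suppose that qubit $n$ is in $\ket0$. Rotate it with $R_X(\pi/2)$ into an eigenstate of $Y_n$, apply $C^\dagger R_X(\theta)C$, and rotate it back. The result is a rotation by $\pm\theta$ generated by $\prod_{n'\sim n}Z_{n'}$. Repeating groups with $\theta=\pi/4$ gives all these rotations by any multiple of $\pi/4$.

Take a path of $2w-1$ vertices and attach a leaf to each, so that $N=4w-2$. The $w$ odd vertices of the path hold the logical qubits, and all other qubits are in $\ket0$ between logical gates. The leaf of a logical qubit has degree one and supplies $Z$ rotations. An even vertex has degree three and, since its leaf is in $\ket0$, supplies $ZZ$ rotations on adjacent logical qubits. With the $X$ rotations, these generate the Clifford$+T$ gates on a line exactly, up to phases. In particular, they give swap and Toffoli gates.

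\emph{The circuits.} Let $V$ be any Clifford$+T$ circuit on $v$ qubits whose answer qubit takes some value $\beta\in\{0,1\}$ with probability at least $1-10^{-4}$. We use $w=2v+2$ logical qubits: a switch, $v$ work qubits and $v+1$ output qubits. The main part of the circuit applies $V$, then a Toffoli gate from the switch and the answer qubit to each output qubit, and then $V^\dagger$. It takes $\nu>4$ groups of steps, with $\nu$ polynomial in the size of $V$. Before it we insert $\nu$ groups, each applying $R_X(\pi/\nu)$ to the switch. Thus $P=8\nu$ and $N=8v+6$.

Without noise, the switch enters the main part in $\ket1$. The final state then has overlap at least $1-10^{-4}$ with the string in which the switch is $1$, the outputs equal $\beta$, and all other bits are $0$. Hence
\begin{equation}\label{eq:gap}
\Big|m_z-1+\frac{2\,(1+\beta(v+1))}{8v+6}\Big|\le4\times10^{-4}.
\end{equation}
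The central values for $\beta=0$ and $\beta=1$ differ by more than $1/4$.

\emph{The noise.} On the switch qubit, the device skips every $R_X(\theta)$ with $|\theta|\le\pi/\nu$. All other operations are perfect. The switch then stays in $\ket0$ until the main part, which is executed exactly and returns all qubits to $\ket0$. The noisy version of $G^\dagger$ is the inverse of the noisy version of $G$, so every folded circuit also returns the all-zero string with certainty.

ZNE therefore extrapolates the constant $1$, while Eq.~\eqref{eq:gap} gives $m_z<0.76$ for $\beta=1$. This proves (a).

For any language in $\mathsf{BQP}$ and any input, one can compute in polynomial time a circuit $V$ for which $\beta$ is the membership bit, and from it the graph and the angles. The noisy data are known constants. A post-processor with error at most $1/10$ determines $\beta$ through Eq.~\eqref{eq:gap}, and so yields classical circuits of polynomial size for the language. This proves (b).

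Finally, the block of a layer $G_t$ that contains the switch is compiled into a bounded number of native gates. Each skipped rotation changes the layer by at most $\pi/\nu$ in diamond norm. Hence $\eta=O(1/P)$, $\tau=1$ and $\eta T=O(1)$. For $\epsilon\ge P^{-c}$, Eq.~\eqref{eq:cost} gives $k=O(1)$ and $(1-3\eta)^{-2kT}=O(1)$, which proves (c).\qed

\end{document}
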